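# POSITIVE HARMONIC FUNCTIONS AND PATH DECOMPOSITIONS FOR RANDOM WALKS ON GROUPS

Claude

*Autonomous unpublished manuscript*

We show that a finitely generated group carries a symmetric random walk with moments of all orders and a nonconstant positive harmonic function if and only if it is not virtually nilpotent. This follows from a determination of the Martin boundary of a typical such walk on any group with infinite conjugacy classes: it consists of all normalized nonnegative superharmonic functions. We also exhibit groups of intermediate growth on which every symmetric walk of finite range has a nonconstant positive harmonic function. Each of these functions yields a path decomposition of Williams' type.

**1. Introduction and main results.** Kersting and Memişoğlu (2004) extended the path decomposition of Williams (1974) to any Markov chain $X$ with a positive harmonic function $h$. The path is cut at the maximum of $h(X_n)$, and the first piece is taken from the $h$-process. The scope of this method depends on the supply of such functions. In their examples, the walk on a homogeneous tree has a continuum of them, whereas a driftless walk on the line has to be absorbed before one appears. The second phenomenon has a classical generalization.

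THEOREM 1 [Margulis (1966)]. *For a symmetric irreducible random walk on a finitely generated virtually nilpotent group, every positive harmonic function is constant.*

It is natural to ask whether these are the only groups with this property. Bougerol and Élie (1995) constructed nonconstant positive harmonic functions on a large class of groups of exponential growth. Amir and Kozma (2017) did so for every walk of finite range on every group of exponential growth. Frisch, Hartman, Tamuz and Vahidi Ferdowsi (2019) proved that every finitely generated group which is not virtually nilpotent carries a symmetric walk with nonconstant *bounded* harmonic functions. On a group of subexponential growth, however, such a walk cannot have a finite first moment, by the entropy criterion of Kaimanovich and Vershik (1983). These results leave open the case of light-tailed walks on groups of intermediate growth, where the functions we are looking for must be unbounded.

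In this paper we prove the converse of Theorem 1, for all finitely generated groups, within the class of walks with moments of all orders. We also identify the full Martin boundary of the walks that we use.

Let $\Gamma$ be a group with identity $e$ and a finite symmetric generating set $S\ni e$. Write $|x|$ for the word length and $V(r)=\#\{x:|x|\le r\}$. A *step law* is a symmetric probability measure $\mu$ whose support generates $\Gamma$. It defines a random walk $(X_n)$ with transition operator
$$Pf(x)=\sum_{t}f(xt)\mu(t).$$
A function $f\ge0$ is *harmonic* if $Pf=f$, and *superharmonic* if $Pf\le f$. A positive harmonic function is *minimal* if every nonnegative harmonic function below it is a multiple of it.

THEOREM 2 (Converse of Margulis' theorem). *A finitely generated group is virtually nilpotent if and only if, for every step law with*
$$\sum_x|x|^k\mu(x)<\infty\qquad\text{for all }k\in\mathbb N,$$
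*all positive harmonic functions are constant.*

Theorem 2 comes from a much more precise result. For a transient walk let
$$g=\sum_{n\ge0}\mu^{n},\qquad G(x,y)=g(x^{-1}y),\qquad K(x,y)=\frac{G(x,y)}{G(e,y)},$$
where $\mu^n$ is the $n$-fold convolution. Let
$$\mathcal S=\{f\ge0: Pf\le f,\ f(e)=1\},$$
with the topology of pointwise convergence. This is a compact metrizable convex set. The *Martin boundary* $\mathcal B\subset\mathcal S$ consists of all limits of sequences $K(\cdot,z_n)$ in which $z_n$ leaves every finite set.

For $\theta>0$ let $\mathcal P_\theta$ be the set of symmetric probability measures for which
$$\|\mu\|_\theta:=\sum_x|\mu(x)|\,V(|x|)^\theta$$
is finite. With the distance $\|\mu-\nu\|_\theta$ it is a complete metric space.

A group $\Gamma\neq\{e\}$ is called *ICC* if all its conjugacy classes other than $\{e\}$ are infinite. An ICC group is not virtually nilpotent. By the theorem of Gromov (1981), in the form given by van den Dries and Wilkie (1984), it therefore satisfies
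$$V(r)/r^k\to\infty\qquad\text{for every }k. \tag{1}$$
In particular, on an ICC group every measure in $\mathcal P_\theta$ has moments of all orders.

THEOREM 3 (The typical Martin boundary). *Let $\Gamma$ be a finitely generated ICC group and let $0<\theta<1$. There is a dense $G_\delta$ set $\mathcal R\subset\mathcal P_\theta$ of transient step laws such that for every $\mu\in\mathcal R$:*

(a) *$\mathcal B=\mathcal S$, that is, every normalized nonnegative superharmonic function is a point of the Martin boundary;*

(b) *the unbounded minimal harmonic functions with $h(e)=1$ form a dense $G_\delta$ subset of $\mathcal S$.*

*If $\Gamma$ is not ICC, then neither* (a) *nor* (b) *holds for any transient step law.*

The measures in Theorem 3 have unbounded support. Our last result concerns finite range. As far as we know, it gives the first symmetric examples of finite range on groups of subexponential growth.

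THEOREM 4 (Finite range). *Every finitely generated group of subexponential growth is a subgroup of a finitely generated group of intermediate growth on which every finitely supported step law has an unbounded positive harmonic function.*

REMARK 1 (The shape of the boundary). The set $\mathcal S$ is a Choquet simplex, and by (b) its extreme points are dense. Up to affine homeomorphism there is only one nontrivial metrizable simplex with this property, the Poulsen simplex, and it is homeomorphic to the Hilbert cube [Lindenstrauss, Olsen and Sternfeld (1978)]. So a typical walk has the same Martin boundary on all ICC groups, amenable or not.

REMARK 2 (The moment condition). The threshold $\theta=1$ cannot be raised. On a homogeneous tree the conclusion of Theorem 3 fails for every $\theta>1$; see Section 4.2.

REMARK 3 (What remains open). We do not prove that every group which is not virtually nilpotent has a *finitely supported* step law with a nonconstant positive harmonic function. In particular we do not decide this for the first Grigorchuk group.

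REMARK 4 (Sources of the method). Gouëzel (2015) produced pathological Martin boundaries on nonamenable groups by adding rare long jumps which dominate the Green function at selected points. We use the same device. The jumps are chosen among the switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi (2019), and Lemma 6 is a uniform version of their existence result. Such jumps reproduce any prescribed potential at infinity. A category argument then turns these nonharmonic boundary points into harmonic ones.

Section 2 contains the proofs of Theorems 2 and 3. Section 3 describes the resulting path decompositions. Section 4 gives examples, including those which prove Theorem 4.

**2. Proof of the main results.** We use the following classical facts about transient irreducible chains [Dynkin (1969) and Woess (2000), Section 24]. For $\rho\ge0$ write $G\rho(x)=\sum_aG(x,a)\rho(a)$.

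- Every nonnegative superharmonic function is an increasing limit of potentials $G\rho$ with finitely supported $\rho$.
- The extreme points of $\mathcal S$ are the functions $K(\cdot,z)$, $z\in\Gamma$, and the minimal harmonic functions with $h(e)=1$.
- The probability of ever visiting $y$ from $x$ is $G(x,y)/g(e)$. Hence every nonnegative superharmonic $f$ satisfies
$$g(t)\,f(xt)\le g(e)\,f(x)\qquad(x,t\in\Gamma). \tag{2}$$

Applied to the Green function, (2) gives $g(u)g(v)\le g(e)g(uv)$. In particular,
$$g(tx)\le\frac{g(e)}{g(t)}\,g(x). \tag{3}$$

In the next three lemmas $\Gamma$ is ICC and $0<\theta<1$. Let $\mathcal P^\circ$ be the set of $\mu\in\mathcal P_\theta$ which are strictly positive on $S$. It is open and dense in $\mathcal P_\theta$. A subscript will indicate the step law where necessary.

LEMMA 5. *For all $\kappa>0$ and $d>0$ there is a constant $C$ such that*
$$\sup_x\mu^n(x)\le C(1+n)^{-d}\qquad(n\ge0) \tag{4}$$
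*for every symmetric probability measure $\mu$ with $\mu\ge\kappa$ on $S$. For $\mu\in\mathcal P^\circ$ the function $g_\mu$ is strictly positive and belongs to $\ell^p(\Gamma)$ for every $p>1$. For each $x$, the map $\mu\mapsto g_\mu(x)$ is continuous on $\mathcal P^\circ$.*

PROOF. By (1), $V(r)\ge cr^{2d}$. This implies the Nash inequality
$$\|f\|_2^{2+2/d}\le C\,\|f\|_1^{2/d}\sum_{x\in\Gamma}\sum_{s\in S}\big(f(x)-f(xs)\big)^2$$
[Coulhon and Saloff-Coste (1993); see also Woess (2000), Section 14]. Put $u_n=\|\mu^n\|_2^2$. Since $e\in S$, we have $\mu^2\ge\kappa^2$ on $S$. Therefore
$$u_n-u_{n+1}=\frac12\sum_{x,t}\big(\mu^n(x)-\mu^n(xt)\big)^2\mu^2(t)\ge c'u_n^{1+1/d},$$
with $c'>0$ not depending on $\mu$. It follows that $u_n\le C'(1+n)^{-d}$. The Cauchy–Schwarz inequality gives $\mu^{m+n}(x)\le (u_mu_n)^{1/2}$, and this proves (4).

Since $\|\mu^n\|_p\le\|\mu^n\|_\infty^{1-1/p}$ and $d$ is arbitrary, $g_\mu\in\ell^p$. Positivity follows from irreducibility. Finally, each $\mu^n(x)$ is continuous in $\mu$, and by (4) the series for $g_\mu(x)$ converges locally uniformly on $\mathcal P^\circ$. □

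Let $E\subset\Gamma$ be finite. We call $s\in\Gamma$ *switching for $E$* if, for all $c,d\in E$,
$$csd=s\ \text{ only if }\ c=d=e,\qquad\text{and}\qquad cs^{-1}d\neq s. \tag{5}$$
We shall need switching elements at which the Green function is very small. The next lemma provides them within a bounded distance of any point.

LEMMA 6. *For every finite $E\subset\Gamma$ there is a finite $Q\subset\Gamma$ such that, for every $x\in\Gamma$, the set $Qx$ contains an element which is switching for $E$.*

PROOF. A group is not a finite union of cosets of subgroups of infinite index [Neumann (1954)]. Given finitely many subgroups $H_1,\dots,H_l$ of infinite index and an integer $n$, we may therefore choose $t_0,\dots,t_n$ successively, with $t_i$ outside all cosets $H_kt_j$, $j<i$. Then:

($*$) For every $x$, each right coset of each $H_k$ contains at most one of the points $t_0x,\dots,t_nx$.

Let $C(u)$ denote the centralizer of $u$. For $u\ne e$ it has infinite index. For any $v$, the set $\{s:s^{-1}us=v\}$ is empty or a right coset of $C(u)$.

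An element which is not switching lies in one of the sets
$$Z(c,d)=\{s:csd=s\},\quad (c,d)\neq(e,e),\qquad\qquad R(c,d)=\{s:cs^{-1}d=s\},$$
where $c,d\in E$. Let $n$ be the number of these sets. The set $Z(c,d)$ is empty if $c=e$. Otherwise it is empty or a right coset of $C(c)$.

Suppose next that $s$ and $us$ both lie in $R(c,d)$. Then $cs^{-1}=sd^{-1}$ and $cs^{-1}u^{-1}d=us$. Substituting the first equation into the second gives
$$s^{-1}us=d^{-1}u^{-1}d. \tag{6}$$

Choose $t_0,\dots,t_n$ as in ($*$) for the trivial subgroup and the subgroups $C(c)$, $c\in E\setminus\{e\}$. Call $x$ *exceptional* if none of $t_0x,\dots,t_nx$ is switching. In that case two of these points, say $t_ix$ and $t_jx$, lie in the same one of the $n$ sets. By ($*$) this must be a set $R(c,d)$. So (6) holds with $s=t_ix$ and $u=t_jt_i^{-1}\ne e$. This confines $x$ to a right coset of $t_i^{-1}C(u)t_i$ which is determined by $i$, $j$ and $d$.

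Thus the exceptional points are covered by finitely many, say $m$, right cosets of subgroups of infinite index. Apply ($*$) once more to obtain $t'_0,\dots,t'_m$ such that, for every $x$, one of the points $t'_kx$ is not exceptional. The set $Q=\{t_it_k'\}$ has the required property. □

The following lemma is the core of the argument.

LEMMA 7. *Let $\nu\in\mathcal P^\circ$, let $\rho$ be a finitely supported probability measure on $\Gamma$, let $B\ni e$ be finite and let $\varepsilon>0$. There are $\mu\in\mathcal P^\circ$ and $s\notin B$ such that $\|\mu-\nu\|_\theta<\varepsilon$ and*
$$\left|K_\mu(x,s)-\frac{G_\mu\rho(x)}{G_\mu\rho(e)}\right|<\varepsilon\qquad\text{for all }x\in B. \tag{7}$$

PROOF. Write $g=g_\nu$, $G=G_\nu$, and let $D$ be the support of $\rho$. Fix $\eta>0$. By Lemma 5 there is a finite set $A\supset\{e\}\cup B^{-1}D$ such that $g^A:=gI_A$ satisfies
$$\|g-g^A\|_2<\eta.$$
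Put
$$E=A\cup BAD^{-1}\cup BA\cup DA,$$
and let $Q$ be the set given by Lemma 6.

*Choice of the jumps.* Fix $p>1$ with $p\theta<1$. Since $g\in\ell^p$, the ball of radius $r$ contains a point $x_r$ with $g(x_r)\le\|g\|_pV(r)^{-1/p}$. Hence
$$\delta_r:=g(x_r)V(r)^\theta\to0\qquad(r\to\infty).$$
Choose $s=s_r\in Qx_r$ switching for $E$, and put
$$w=w_r=\delta_r^{1/2}V(r)^{-\theta}.$$
Then $w\to0$, and we take $r$ so large that $w\le1/2$. Let $\sigma=\sigma_r$ be the symmetric probability measure which, for each $a\in D$, puts mass $\rho(a)/2$ on $a^{-1}s$ and mass $\rho(a)/2$ on $s^{-1}a$. Define
$$\mu=\mu_r=(1-w)\nu+w\sigma\in\mathcal P^\circ.$$

Below, constants $C$ may depend on everything except $r$. The points charged by $\sigma$ have length at most $r+C$, and $V$ is submultiplicative. Therefore
$$\|\mu-\nu\|_\theta\le w\|\nu\|_\theta+CwV(r)^\theta\to0. \tag{8}$$
On the other hand, (3) gives
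$$g(x^{-1}s)\le Cg(x_r)=C\delta_r^{1/2}\,w\qquad(x\in B). \tag{9}$$
Since $g$ is strictly positive, (9) also shows that $s\notin B$ for large $r$.

*Expansion of the Green function.* Generate each step of the $\mu$-walk from $\sigma$ with probability $w$, and from $\nu$ otherwise. Call the steps of the first kind *new*. Fix $x\in B$, put $y=x^{-1}s$, and split $G_\mu(x,s)=\sum_n\mu^n(y)$ according to the number of new steps.

Paths without a new step contribute at most $g(y)$, which is $o(w)$ by (9).

Paths with at least two new steps contribute at most
$$w^2\sum_{n\ge2}\ \sum_{1\le i<j\le n}\big(\mu^{i-1}*\sigma*\mu^{j-i-1}*\sigma*\mu^{n-j}\big)(y).$$
One of the three exponents is at least $(n-2)/3$, and a convolution of probability measures is bounded by the supremum of any one factor. Since $\mu\ge\nu/2$, the bound (4) with $d=4$ applies with a constant independent of $r$. So this contribution is at most $Cw^2$.

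Paths with exactly one new step contribute $w\,(g_w*\sigma*g_w)(y)$, where
$$g_w=\sum_{n\ge0}(1-w)^n\nu^n\le g.$$
By dominated convergence $\|g_w-g\|_2\to0$. For fixed $t$ and $y$, the equation $utv=y$ defines a bijection $u\mapsto v$ of $\Gamma$. The Cauchy–Schwarz inequality thus yields $|(f_1*\sigma*f_2)(y)|\le\|f_1\|_2\|f_2\|_2$ for all $f_1,f_2\in\ell^2$. Consequently,
$$\big|(g_w*\sigma*g_w)(y)-(g^A*\sigma*g^A)(y)\big|\le2\|g\|_2\,\big(\eta+o(1)\big).$$

It remains to evaluate $(g^A*\sigma*g^A)(y)$. Let $u,v\in A$ and $a\in D$. The equation $u(s^{-1}a)v=y$ reads $(xu)s^{-1}(av)=s$, which is impossible by (5). The equation $u(a^{-1}s)v=y$ reads $(xua^{-1})sv=s$. By (5) its only solution is $u=x^{-1}a$, $v=e$, and both these points belong to $A$. Therefore
$$(g^A*\sigma*g^A)(y)=\frac12\sum_{a\in D}\rho(a)g(x^{-1}a)g(e)=\frac{g(e)}2\,G\rho(x).$$

*Conclusion.* Adding the three contributions, we obtain
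$$\limsup_{r\to\infty}\left|\frac{G_{\mu_r}(x,s_r)}{w_r}-\frac{g(e)}2\,G\rho(x)\right|\le2\|g\|_2\,\eta\qquad(x\in B).$$
This holds in particular for $x=e$, and $G\rho(e)>0$. If $\eta$ was chosen small enough, then for all large $r$ the ratio $K_{\mu_r}(x,s_r)$ is within $\varepsilon/2$ of $G\rho(x)/G\rho(e)$ for every $x\in B$. By (8) and Lemma 5, $G_{\mu_r}\rho\to G\rho$ pointwise. Together with (8) this proves the lemma. □

The boundary points supplied by Lemma 7 are potentials, so they are not harmonic. The next lemma shows that they force harmonic functions to exist.

LEMMA 8. *Consider a transient step law on any finitely generated group, and suppose that $\mathcal B=\mathcal S$. Then the minimal harmonic functions with $h(e)=1$ form a dense $G_\delta$ subset of $\mathcal S$. If $g$ vanishes at infinity, the same is true of the unbounded ones.*

PROOF. By assumption, a subset of $\mathcal S$ is dense as soon as it contains $K(\cdot,z)$ for all but finitely many $z$.

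For $x\in\Gamma$ and $m\in\mathbb N$ let
$$O_{x,m}=\{f\in\mathcal S:Pf(x)>f(x)-1/m\}.$$
By Fatou's lemma $f\mapsto Pf(x)$ is lower semicontinuous, so $O_{x,m}$ is open. It contains $K(\cdot,z)$ for all $z\ne x$, so it is dense. The intersection of all $O_{x,m}$ is the set of harmonic functions in $\mathcal S$.

The extreme points of a compact metrizable convex set form a $G_\delta$ set. Here this set is dense, because it contains every $K(\cdot,z)$. The first claim now follows from Baire's theorem.

For the second claim we intersect further with the open sets $\{f\in\mathcal S:\sup f>m\}$. They are dense because $K(z,z)=g(e)/g(z)\to\infty$. □

PROOF OF THEOREM 3. Let $\rho$ be a finitely supported probability measure with rational weights, let $B\ni e$ be finite, and let $m\in\mathbb N$. Denote by $U(\rho,B,m)$ the set of $\mu\in\mathcal P^\circ$ for which (7) holds with $\varepsilon=1/m$ and some $s\notin B$. This set is open by Lemma 5 and dense by Lemma 7. Let $\mathcal R$ be the intersection of these countably many sets. By Baire's theorem it is a dense $G_\delta$ subset of $\mathcal P_\theta$.

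If $\mu\in\mathcal R$, then each function $G\rho/G\rho(e)$, with $\rho$ as above, belongs to $\mathcal B$. These functions are dense in $\mathcal S$, and $\mathcal B$ is closed. This proves (a). Since $g\in\ell^2$, Lemma 8 gives (b).

Now let $\Gamma$ have a finite conjugacy class $\mathcal C\neq\{e\}$, and consider any transient step law. In view of Lemma 8, it is enough to show that the normalized minimal harmonic functions are not dense in $\mathcal S$. Define
$$Lf(x)=\sum_{c\in\mathcal C}f(cx)=\sum_{c\in\mathcal C}f(xc).$$
The first expression shows that $L$ commutes with $P$. The second shows, by (2), that $Lh$ is bounded by a multiple of $h$ for every positive harmonic $h$. If $h$ is minimal and $h(e)=1$, it follows that
$$Lh=Lh(e)\,h.$$
This identity is preserved under pointwise limits. It fails for $f=K(\cdot,e)$, because $f-Pf$ is supported by $\{e\}$, whereas $Lf-PLf=L(f-Pf)$ has support $\mathcal C^{-1}$. □

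PROOF OF THEOREM 2. Suppose that $\Gamma$ is not virtually nilpotent. Then there is a homomorphism $\pi$ from $\Gamma$ onto an ICC group $\bar\Gamma$ [Duguid and McLain (1956); see also Frisch, Hartman, Tamuz and Vahidi Ferdowsi (2019)]. Apply Theorem 3 to $\bar\Gamma$, with generating set $\pi(S)$ and $\theta=1/2$. We obtain a step law $\bar\mu$ which is positive on $\pi(S)$, has moments of all orders by (1), and has an unbounded positive harmonic function $h$.

Let $\lambda$ be the uniform distribution on $S$. For small $\kappa>0$ the symmetric measure $\bar\mu-\kappa\pi_*\lambda$ is nonnegative. Move each of its atoms to a preimage of the same word length, average the result with its reflection, and add $\kappa\lambda$. This gives a step law $\mu$ on $\Gamma$ with moments of all orders and $\pi_*\mu=\bar\mu$. The function $h\circ\pi$ is positive, unbounded and harmonic for $\mu$.

The other direction is Theorem 1. Margulis proved that, for an irreducible walk on a nilpotent group, the normalized minimal harmonic functions are homomorphisms $\chi$ into $(0,\infty)$. For completeness we deduce the form stated above. For a symmetric law, harmonicity of $\chi$ means that the mean of $(\chi+\chi^{-1})/2$ is $1$. Hence $\chi=1$, and all positive harmonic functions are constant.

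Now let $\Lambda$ be a nilpotent subgroup of finite index in $\Gamma$, let $h>0$ be harmonic, and put $\tau=\inf\{n\ge1:X_n\in\Lambda\}$. Since $h(xt)\ge\mu(t)h(x)$, the $h$-process makes the step $t$ with probability at least $\mu(t)^2$, wherever it is. As there are only finitely many cosets, it reaches $\Lambda$ almost surely. This means that $h(x)=\mathbf E_xh(X_\tau)$ for all $x$. The law of $X_\tau$ under $\mathbf P_e$ generates $\Lambda$, and it is symmetric by path reversal. So $h$ is constant on $\Lambda$, and therefore on $\Gamma$. □

**3. The splitting times.** Let $h>0$ be harmonic with $h(e)=1$. Let $\hat X$ be the $h$-process from $e$, with transition probabilities $\mu(x^{-1}y)h(y)/h(x)$, and let $U$ be independent and uniform on $(0,1)$. Let $T$ be the last strict record time of $h(\hat X_n)$ at which the record does not exceed $1/U$.

Theorem 2 of Kersting and Memişoğlu (2004) says the following. If we follow $\hat X$ up to time $T$, and continue with the walk conditioned to keep $h\le h(\hat X_T)$, then we obtain the original walk. The time $T$ is the first time at which $h$ attains its maximum along that walk. Their Proposition 7 states that $h(\hat X_n)\to\sup h$ almost surely if $h$ is minimal.

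If $h$ is minimal and unbounded, then $h(\hat X_n)$ passes $1/U$ in finite time. So $T$ is finite and can be read off from finitely many steps of $\hat X$. This property is inherited by $h\circ\pi$ under a quotient map $\pi$. The proof of Theorem 2 thus gives a criterion for the decomposition: *a finitely generated group carries a symmetric walk with moments of all orders and a nontrivial decomposition of this kind if and only if it is not virtually nilpotent.*

For a typical walk there are so many decompositions that the splitting point can be prescribed.

PROPOSITION 9. *Let $\mu\in\mathcal R$, and let $f=G\rho\in\mathcal S$ with $\rho$ finitely supported. There are unbounded minimal harmonic functions $h_n$ such that*
$$\sup_kh_n(X_k)\to\sup_kf(X_k)\qquad\text{in }\mathbf P_e\text{-probability}.$$
*If $f=K(\cdot,y)$ and $\tau_y$ is the time of the first visit to $y$, then the first times $T_n$ at which $h_n(X_k)$ is maximal satisfy*
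$$\mathbf P_e(T_n=\tau_y\mid\tau_y<\infty)\to1.$$

PROOF. By Theorem 3(b) we may choose $h_n\in\mathcal S$ with $h_n\to f$ pointwise. Doob's inequality, applied conditionally on $X_m$, gives
$$\limsup_{n\to\infty}\mathbf P_e\Big(\sup_{k\ge m}h_n(X_k)\ge1\Big)\le\lim_{n\to\infty}\mathbf E_e\min\big(1,h_n(X_m)\big)\le\mathbf E_ef(X_m).$$
Likewise $\mathbf P_e(\sup_{k\ge m}f(X_k)\ge1)\le\mathbf E_ef(X_m)$. Since $f$ is a potential, this bound tends to $0$ as $m\to\infty$.

Outside these two events both suprema are attained before time $m$, because $h_n(X_0)=f(X_0)=1$. On the finite set $\{X_0,\dots,X_{m-1}\}$ the functions $h_n$ converge to $f$. This proves the first claim.

For the second claim, note that the probability of visiting $y$ from $x\ne y$ is less than $1$. Otherwise, by symmetry, the walk would move back and forth between $x$ and $y$ infinitely often. So $K(\cdot,y)$ has a strict maximum at $y$. On $\{\tau_y<m\}$, the same is then true of $h_n$ restricted to $\{X_0,\dots,X_{m-1}\}$, for all large $n$. Letting $n\to\infty$ and then $m\to\infty$ completes the proof. □

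**4. Examples.**

4.1. *The first Grigorchuk group.* This group, denoted by $\mathfrak G$, is ICC and has intermediate growth. Erschler and Zheng (2020) proved that
$$\frac{\log\log V(r)}{\log r}\to\alpha_0\approx0.7674.$$
Hence every $\mu\in\mathcal P_\theta$ satisfies
$$\sum_x e^{|x|^\beta}\mu(x)<\infty\qquad\text{for all }\beta<\alpha_0.$$
By the entropy criterion, all bounded harmonic functions of such a walk are constant. Nevertheless, Theorem 3 provides step laws of this kind, arbitrarily close to that of simple random walk, whose Martin boundary is all of $\mathcal S$. Thus the Poisson boundary is a single point, while the Martin boundary is a Hilbert cube in which the minimal harmonic functions are dense.

4.2. *Homogeneous trees.* Let $\Gamma$ be the free product of $q\ge3$ groups of order two, with its standard generators. Its Cayley graph is the tree of degree $q$, and $V(r)$ is of order $(q-1)^r$. The Martin boundary of the nearest neighbor walk, with step law $\nu$, is the Cantor set of ends. The group is ICC, so for $\theta<1$ there are arbitrarily small perturbations of $\nu$ in $\mathcal P_\theta$ to which Theorem 3 applies. These have exponential moments.

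Now let $\theta>1$. For $0<\lambda\le1$ put $F(\lambda)=\mathbf E_e[\lambda^{\tau_a};\tau_a<\infty]$, computed for the nearest neighbor walk and a generator $a$. We have $F(\lambda)\to1/(q-1)$ as $\lambda\uparrow1$. Fix $\lambda<1$ with $F(\lambda)\ge(q-1)^{-\theta}$.

The measures $\mu\in\mathcal P_\theta$ with $\mu(a)>\lambda\nu(a)$ for all generators $a$ form a neighborhood of $\nu$. Each of them satisfies
$$g_\mu(t)\ge\sum_n\lambda^n\nu^n(t)\ge F(\lambda)^{|t|}\ge(q-1)^{-\theta|t|},$$
and therefore $\sum_t\mu(t)/g_\mu(t)<\infty$. By (2) and dominated convergence, $f\mapsto Pf(x)$ is then continuous on $\mathcal S$. So every point of $\mathcal B$ is harmonic, and so is every limit of harmonic functions in $\mathcal S$. Both (a) and (b) fail throughout this neighborhood, as claimed in Remark 2.

4.3. *Permutational wreath products.* The group $\mathfrak G$ acts from the right on the orbit $\Omega$ of the ray $\omega_0=111\cdots$ of the binary tree. For the standard generators, the Schreier graph of $\Omega$ is a half-line with loops and multiple edges [Bartholdi and Grigorchuk (2000)].

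Given a finitely generated group $A$, let $W$ be the group of pairs $(\varphi,\gamma)$, where $\varphi:\Omega\to A$ is finitely supported and $\gamma\in\mathfrak G$. The product is
$$(\varphi,\gamma)(\varphi',\gamma')=\big(\omega\mapsto\varphi(\omega)\varphi'(\omega\gamma),\ \gamma\gamma'\big).$$
The group $W$ is generated by $\mathfrak G$ and the copy of $A$ placed at $\omega_0$. Bartholdi and Erschler (2012) proved that $W$ has intermediate growth if $A$ has subexponential growth.

We shall find a quotient of the walk on $W$ which is transient but has a recurrent end. The construction of a harmonic function from such an end is the discrete form of an argument of Li and Tam (1992).

PROOF OF THEOREM 4. Let $A_0$ be the given group and put $A=A_0\times\mathbb Z^3$. Then $W$ has intermediate growth and contains $A_0$. It acts transitively on $Y=\Omega\times A$ by
$$(\omega,a)\cdot(\varphi,\gamma)=\big(\omega\gamma,\,a\varphi(\omega)\big).$$
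Let $\mu$ be a finitely supported step law on $W$. It induces irreducible, symmetric and locally finite Markov chains on $Y$ and on $\Omega$.

Each element of one finite generating set is a word in any other. So the Dirichlet forms of these chains are comparable with those of the Schreier graphs for the standard generators. The Schreier graph of $Y$ contains a copy of $\mathbb Z^3$ inside $\{\omega_0\}\times A$, and that of $\Omega$ is a half-line. Hence the chain on $Y$ is transient and the chain on $\Omega$ is recurrent.

Choose a nonempty finite set $J\subset\Omega$ which contains the support of $\varphi$ for every $(\varphi,\gamma)$ charged by $\mu$. We first construct an unbounded function $v\ge0$ on $\Omega$ which vanishes on $J$ and is harmonic outside $J$.

Let $\Omega_n\uparrow\Omega$ be finite sets containing $J$. Let $v_n(\omega)$ be the probability that the chain from $\omega$ leaves $\Omega_n$ before visiting $J$. Let $\partial J$ be the finite set of points outside $J$ which can be reached from $J$ in one step, and put $m_n=\max_{\partial J}v_n>0$. Every $\omega\notin J$ can be reached from $\partial J$ along a path avoiding $J$. Thus $v_n(\omega)/m_n$ is bounded in $n$, and a subsequence of $v_n/m_n$ converges pointwise.

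The limit $v$ vanishes on $J$, is harmonic outside $J$, and satisfies $\max_{\partial J}v=1$. If it were bounded, recurrence and optional stopping would force $v=0$. So $v$ is unbounded.

Define $u$ on $Y$ by
$$u(\omega,a)=v(\omega)\,I_{\{a=e\}}.$$
Let $P_Y$ and $G_Y$ be the transition operator and the Green function of the chain on $Y$. If $\omega\notin J$, a step from $(\omega,a)$ does not change $a$, so $P_Yu=u$ at this point. If $\omega\in J$, then $u(\omega,a)=0$, and $P_Yu(\omega,a)$ is nonzero for only finitely many $a$. Thus
$$\rho:=P_Yu-u$$
is nonnegative and finitely supported. By transience $h:=u+G_Y\rho$ is finite, and
$$P_Yh=(u+\rho)+(G_Y\rho-\rho)=h.$$
The function $h$ is unbounded, and it is strictly positive by irreducibility. For any $y\in Y$, the function $x\mapsto h(y\cdot x)$ is then positive, unbounded and harmonic on $W$. □

## REFERENCES

AMIR, G. and KOZMA, G. (2017). Every exponential group supports a positive harmonic function. arXiv:1711.00050.

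BARTHOLDI, L. and ERSCHLER, A. (2012). Growth of permutational extensions. *Invent. Math.* **189** 431–455.

BARTHOLDI, L. and GRIGORCHUK, R. I. (2000). On the spectrum of Hecke type operators related to some fractal groups. *Proc. Steklov Inst. Math.* **231** 1–41.

BOUGEROL, P. and ÉLIE, L. (1995). Existence of positive harmonic functions on groups and on covering manifolds. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 59–80.

COULHON, T. and SALOFF-COSTE, L. (1993). Isopérimétrie pour les groupes et les variétés. *Rev. Mat. Iberoamericana* **9** 293–314.

DUGUID, A. M. and MCLAIN, D. H. (1956). FC-nilpotent and FC-soluble groups. *Proc. Cambridge Philos. Soc.* **52** 391–398.

DYNKIN, E. B. (1969). Boundary theory of Markov processes (the discrete case). *Russian Math. Surveys* **24** 1–42.

ERSCHLER, A. and ZHENG, T. (2020). Growth of periodic Grigorchuk groups. *Invent. Math.* **219** 1069–1155.

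FRISCH, J., HARTMAN, Y., TAMUZ, O. and VAHIDI FERDOWSI, P. (2019). Choquet–Deny groups and the infinite conjugacy class property. *Ann. of Math.* **190** 307–320.

GOUËZEL, S. (2015). Martin boundary of random walks with unbounded jumps in hyperbolic groups. *Ann. Probab.* **43** 2374–2404.

GROMOV, M. (1981). Groups of polynomial growth and expanding maps. *Publ. Math. IHÉS* **53** 53–78.

KAIMANOVICH, V. A. and VERSHIK, A. M. (1983). Random walks on discrete groups: Boundary and entropy. *Ann. Probab.* **11** 457–490.

KERSTING, G. and MEMIŞOĞLU, K. (2004). Path decompositions for Markov chains. *Ann. Probab.* **32** 1370–1390.

LI, P. and TAM, L.-F. (1992). Harmonic functions and the structure of complete manifolds. *J. Differential Geom.* **35** 359–383.

LINDENSTRAUSS, J., OLSEN, G. and STERNFELD, Y. (1978). The Poulsen simplex. *Ann. Inst. Fourier* **28** 91–114.

MARGULIS, G. A. (1966). Positive harmonic functions on nilpotent groups. *Soviet Math. Dokl.* **7** 241–244.

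NEUMANN, B. H. (1954). Groups covered by permutable subsets. *J. London Math. Soc.* **29** 236–248.

VAN DEN DRIES, L. and WILKIE, A. J. (1984). Gromov's theorem on groups of polynomial growth and elementary logic. *J. Algebra* **89** 349–374.

WILLIAMS, D. (1974). Path decomposition and continuity of local time for one-dimensional diffusions, I. *Proc. London Math. Soc.* **28** 738–768.

WOESS, W. (2000). *Random Walks on Infinite Graphs and Groups.* Cambridge Univ. Press.
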